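# The complexity of strict cores and wonderfully stable partitions in enemy-oriented hedonic games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2012 Woeginger asked for the complexity of deciding whether an enemy-oriented hedonic game has a strictly core stable partition, and whether a graph has a wonderfully stable partition. Both problems were known to be DP-hard. We prove that the first is Δ₂ᵖ-complete and the second is Θ₂ᵖ-complete. In particular, the first is not Σ₂ᵖ-complete unless the polynomial hierarchy collapses. We also show that computing a core stable partition, which always exists, is FP^NP-complete, and that strict core existence is Θ₂ᵖ-complete when every agent has at most 14 enemies.

## 1. Introduction

In the hedonic games of Dimitrov, Borm, Hendrickx and Sung [3], each agent regards every other agent as a friend or an enemy. Under *enemy-oriented* preferences, an agent first minimizes the number of enemies in her coalition and then maximizes the number of friends. *Friend-oriented* preferences reverse these priorities.

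A partition of the agents is *core stable* if no coalition makes all its members strictly better off. It is *strictly core stable* if no coalition makes all its members weakly better off and one of them strictly better off. A partition of a graph into cliques is *wonderfully stable* if every vertex is placed in a largest clique containing it.

Woeginger's survey [12, Section 4] poses three open problems on these games. Problem 4.3, on verifying core stability under friend-oriented preferences, was solved by Chen, Csáji, Roy and Simola [2]. We solve the other two, which ask for the exact complexity of the following questions.

* **Strict Core** (Problem 4.6). Does a given enemy-oriented game have a strictly core stable partition?
* **Wonderful Partition** (Problem 4.7). Does a given graph have a wonderfully stable partition?

### Previous results

Recall that Δ₂ᵖ = P^NP, that Θ₂ᵖ is its restriction to nonadaptive queries, and that DP ⊆ Θ₂ᵖ ⊆ Δ₂ᵖ ⊆ Σ₂ᵖ.

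Strict Core lies in Σ₂ᵖ, and Woeginger wrote that he "would not be surprised" if it were Σ₂ᵖ-complete. Its generalizations to additive preferences (Peters [8]) and to games with neutral agents (Ota et al. [7]) are indeed Σ₂ᵖ-complete. Woeginger placed Wonderful Partition in Θ₂ᵖ. To my knowledge, the best lower bound for either problem is DP-hardness, due to Rey, Rothe, Schadrack and Schend [9].

More recently, Durand, Erlacher, Müller Vistisen and Simola [4] studied the parameterized complexity of these games. They showed that Strict Core stays NP-hard with a constant number of enemies per agent, and also when at most three coalitions are allowed. A core stable partition always exists, and finding one is NP-hard [3].

### New results

**Theorem 1.** Strict Core is Δ₂ᵖ-complete.

**Theorem 2.** Wonderful Partition is Θ₂ᵖ-complete. Hardness holds even for graphs that have a strictly core stable partition.

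**Theorem 3.** Computing a core stable partition of an enemy-oriented game is FP^NP-complete. So is computing a strictly core stable partition under the promise that one exists.

**Theorem 4.** For every fixed d ≥ 14, Strict Core is Θ₂ᵖ-complete on symmetric games in which every agent has at most d enemies. For every fixed c ≥ 9, it is Θ₂ᵖ-complete to decide whether there is a strictly core stable partition with at most c coalitions.

All hardness results hold for symmetric friendship. The constants 14 and 9 are not optimized.

### Method

The key device of Chen et al. [2] is a private gadget attached to an agent. The gadget takes no part in the deviation being encoded, but its size sets a threshold on the size of the coalitions that its owner will join. In their friend-oriented setting, it is a cycle and gives an upper threshold. Its enemy-oriented counterpart is a clique and gives a lower threshold. Private cliques of one common size also occur in the hardness proof for core verification ([10]; see [12, Theorem 4.5]).

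We use thresholds of many different sizes as a clock. They make the stages of a computation expire one after another, so that the answer to one NP query determines which agents are available for the next.

An existence problem raises a further difficulty: the agents of *all* witnesses to a query must be accommodated simultaneously. We handle this by encoding witnesses as 3-colourings, since the three rotations of a single colouring cover all these agents. For Theorem 2 we use threshold gadgets that are shared among copies of an agent.

## 2. Preliminaries

Let G = (V,E) be the graph of mutual friendships. For a partition Π, let σ(v) be the size of the coalition containing v.

An agent prefers being alone to being with an enemy. So a core stable partition consists of cliques, and only a clique can block or weakly block a partition into cliques. Hence a partition into cliques is

* core stable iff every nonempty clique C contains a vertex v with σ(v) ≥ |C|;
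* strictly core stable iff, for every clique C, if σ ≤ |C| throughout C then σ = |C| throughout C;
* wonderfully stable iff σ(v) = ω(v) for all v, where ω(v) is the size of a largest clique containing v.

Each condition implies the one above it.

Reductions between decision problems are polynomial-time many-one. A search problem is FP^NP-complete if it can be solved in polynomial time with an NP oracle and, for every f ∈ FP^NP, there are polynomial-time functions g, h with f(x) = h(x,Π) for every solution Π of the instance g(x).

For a Boolean formula φ(x₁,…,xₙ), define a₁,…,aₙ ∈ {0,1} recursively by

$$a_i=1 \iff \varphi \text{ has a satisfying assignment beginning with } (a_1,\dots,a_{i-1},1). \tag{1}$$

Thus a is the lexicographically largest satisfying assignment, or the zero vector if there is none. We use three published results.

**(K)** (Krentel [6].) Deciding whether aₙ = 1 is Δ₂ᵖ-complete. Computing a is FP^NP-complete.

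**(W)** (Wagner [11].) Call a list of CNF formulas φ₁,…,φ₂ₘ *monotone* if its satisfiable members form an initial segment. A problem is Θ₂ᵖ-hard if monotone lists can be mapped in polynomial time to instances of it, so that the instance is positive exactly when the number of satisfiable formulas is even. (The usual statement has "odd". The two are equivalent because Θ₂ᵖ is closed under complement.)

**(BH)** (Buss and Hay [1].) A problem decidable in polynomial time with a constant number of rounds of nonadaptive NP queries lies in Θ₂ᵖ.

## 3. Coalition sizes are forced

For k = |V|, |V|−1, …, 1, define the *layer*

$$L_k=\{v : v \text{ lies in a } k\text{-clique of } G-\textstyle\bigcup_{j>k}L_j\}.$$

The layers partition V. The graph remaining at step k has no clique larger than k. So the nonempty layers arise in *rounds*, each of which removes the union of all maximum cliques of the remaining graph.

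The following elementary lemma is a strict-core analogue of the greedy argument in [3].

**Lemma 1.** A partition is strictly core stable iff it splits every layer L_k into k-cliques.

*Proof.* Suppose Π splits the layers in this way. A k-clique on which σ ≤ k avoids all L_j with j > k. It therefore lies in L_k, and σ = k on it. So Π is strictly core stable.

Conversely, let Π be strictly core stable. We show L_k = {v : σ(v) = k} by downward induction on k. By the induction hypothesis, the vertices remaining at step k are those with σ ≤ k. A coalition of size k is a k-clique among them, so it lies in L_k. Every v ∈ L_k lies in a k-clique on which σ ≤ k, so stability gives σ(v) = k. ∎

**Corollary 2.** Strict Core is in Δ₂ᵖ. If a strictly core stable partition exists, one can be found in polynomial time with an NP oracle.

*Proof.* Compute the layers with one NP query for each pair (v,k). One more query decides whether every L_k splits into k-cliques. Prefix search finds such a splitting. ∎

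## 4. Two tools

### 4.1 Systems and their lifts

A *system* consists of a finite set U of *elements*, positive integer weights w(u), a symmetric *compatibility* relation on distinct elements, and a graph X on U. A set S ⊆ U is *feasible* if its elements are pairwise compatible and X[S] is 3-colourable. Its weight w(S) is the sum of the weights of its elements.

The *lift* of the system is the following graph. For each u ∈ U and c ∈ ℤ₃ there is a *block* [u,c], which is a clique of w(u) vertices. These vertices lie *over* u. Two different blocks [u,c] and [u′,c′] are completely joined if

* u and u′ are distinct and compatible, and
* uu′ is not an edge of X, or c ≠ c′.

There are no other edges. This is a weighted version of the classical correspondence between 3-colourings of X and independent sets of the Cartesian product X □ K₃.

The *projection* of a clique is the set of elements over which it has a vertex. Two facts follow directly from the definition.

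**(L1)** A clique meets at most one block over each element. Its projection S is feasible, and its size is at most w(S).

**(L2)** If S is feasible and χ is a proper 3-colouring of X[S], then the three sets ⋃_{u∈S} [u, χ(u)+r], for r ∈ ℤ₃, are cliques of size w(S). They partition the vertices over S.

We *peel* a system in steps k = 3w(U), …, 1. At step k, let 𝓕_k be the family of feasible sets of weight k among the remaining elements, and remove their union U_k. A feasible set that remains at step k has weight at most k, since otherwise it would have been removed earlier. So each nonempty 𝓕_k consists of the heaviest remaining feasible sets.

**Lemma 3.** The layer L_k of the lift is the set of vertices over U_k. Consequently:

(a) If each 𝓕_k consists of pairwise disjoint sets, the lift has a strictly core stable partition with 3∑_k|𝓕_k| coalitions.

(b) If some k does not divide 3w(U_k), the lift has no strictly core stable partition.

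*Proof.* Use downward induction on k. The vertices remaining at step k are those over the remaining elements. By (L1), a k-clique among them projects to a remaining feasible set of weight at least k, hence exactly k. Conversely, by (L2), every vertex over a member of 𝓕_k lies in a remaining k-clique. This proves the first statement.

Part (a) follows from (L2) and Lemma 1. Part (b) follows from Lemma 1 and |L_k| = 3w(U_k). ∎

### 4.2 Encoding a formula

**Lemma 4.** Given a Boolean formula φ(x₁,…,xₙ), one can construct in polynomial time a graph Y whose vertices are a set W, with |W| ≥ 3, and *selectors* s_j^b for 1 ≤ j ≤ n and b ∈ {0,1}. The graph has maximum degree at most 5, and each selector has degree 3. For every set Q of selectors:

(a) Y[W ∪ Q] is 3-colourable iff φ has a satisfying assignment with x_j = b for all s_j^b ∈ Q.

(b) In every proper 3-colouring of Y[W ∪ Q], all selectors s_j^0 ∈ Q have the same colour.

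*Proof.* We adapt the textbook reduction to 3-colouring. Using auxiliary variables, construct a 3-CNF formula whose satisfying assignments restrict to exactly those of φ.

Take a triangle T, F, B and name the colours after its vertices. For each variable y, add a triangle B, y, ¬y. Colourings of these vertices correspond to truth assignments.

For each clause ℓ₁ ∨ ℓ₂ ∨ ℓ₃, add a triangle g₁g₂g₃ and vertices f₁, f₂, f₃, where f_h is adjacent to g_h, ℓ_h and T. If all three literals have colour F, then all f_h have colour B and the triangle cannot be coloured. If ℓ_h has colour T, the clause gadget can be coloured: give f_h colour F, give g_h and the other two f's colour B, and give the other two g's colours T and F.

Join s_j^1 to B, T and x_j. It can be coloured iff x_j has colour T. Join s_j^0 to B, F and x_j. It can be coloured iff x_j has colour F, and its colour is then T. This gives (a) and (b).

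To bound the degrees, replace each non-selector v of degree d by vertices v₀,…,v_{3d}, joining two of them when their indices differ by 1 or 2. Attach the d old edges to v₃, v₆, …, v_{3d}, one each. The proper 3-colourings of such a strip are exactly those that repeat three distinct colours with period 3. So the attachment vertices receive one common, arbitrary colour. Properties (a) and (b) are preserved, and all degrees are at most 5. ∎

## 5. Proof of Theorem 1

Membership is Corollary 2. For hardness, fix φ(x₁,…,xₙ), define a by (1), and take Y and W from Lemma 4.

### 5.1 The system 𝒮

For i = 1,…,n, let Y_i be a fresh copy of the subgraph of Y induced by

$$W\cup\{s_j^0,s_j^1:j<i\}\cup\{s_i^1\}.$$

Write W_i and s_{i,j}^b for the copies of W and s_j^b. Let D_i be a set of n−i+1 new padding elements. Put

$$O_i=V(Y_i)\cup D_i,\qquad Z_i=\{s_{l,i}^0: i<l\le n\},\qquad A_i=O_i\cup Z_i,$$

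$$k_i=2\,(|W|+2n+1-i).$$

We call A_i *stage i*. It owns the elements of O_i and borrows those of Z_i from later stages. The idea is that stage i removes Z_i exactly when a_i = 1, which forces all later stages to set x_i = 1.

The sets Z_i are pairwise disjoint. The numbers k_i are even, with k_{i+1} = k_i − 2, kₙ ≥ 10 and kₙ > 2n.

The system 𝒮 has two kinds of elements.

* The *main* elements are those of O₁ ∪ … ∪ Oₙ. Each has weight 2. Two of them are compatible iff they lie in a common stage and are not an opposite pair {s_{i,j}^0, s_{i,j}^1}.
* Each u ∈ O_i has a *private* element p_u of weight k_i − 3, compatible only with u. This is the threshold gadget: {u,p_u} has weight k_i − 1, strictly between k_{i+1} and k_i.

The graph X is the disjoint union of the Y_i, with all other elements isolated. The number of elements and the weights are polynomially bounded, so the lift can be built in polynomial time.

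We record three facts.

**(F1)** A feasible set containing p_u is {p_u} or {u,p_u}, and has odd weight. All other feasible sets have even weight.

**(F2)** A feasible set of at least four main elements lies in a single stage.

To see this, label each main element by the set of stages containing it. The element s_{i,j}^0 has label {j,i}, and no other element has this label. All other labels are singletons. The labels in a feasible set intersect pairwise. If they have no common point, none is a singleton, so they are distinct, pairwise intersecting 2-sets with no common point. Such a family is a triangle and has only three members.

**(F3)** A pairwise compatible subset of A_i has weight at most k_i. Equality holds exactly for the sets

$$S_i(b)=W_i\cup D_i\cup Z_i\cup\{s_{i,j}^{b_j}:j<i\}\cup\{s_{i,i}^1\},\qquad b\in\{0,1\}^{i-1}.$$

Indeed, the only incompatible pairs in A_i are its i−1 opposite pairs, and |S_i(b)| = |W| + (n−i+1) + (n−i) + i = k_i/2.

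These facts imply that no feasible set is heavier than k₁.

### 5.2 One stage answers one query

Put S_i = S_i(a₁,…,a_{i−1}) and

$$R_i=(O_i\cup\dots\cup O_n)\setminus\bigcup_{j<i,\ a_j=1}Z_j .$$

**Lemma 5.** If a_i = 0, then R_i contains no feasible set of weight k_i. If a_i = 1, it contains exactly one, namely S_i.

*Proof.* Let S ⊆ R_i be feasible of weight k_i. By (F2), S ⊆ A_l for some l. The case l > i is excluded by (F3), since k_l < k_i. The case l < i is excluded because then A_l ∩ R_i ⊆ Z_l, which has weight less than 2n < k_i. So l = i, and S = S_i(b) for some b.

For any b, we have:

1. S_i(b) ⊆ R_i iff b_j = 1 for every j < i with a_j = 1.
2. S_i(b) is feasible iff φ has a satisfying assignment beginning with (b,1).

The first statement holds because A_i ∩ Z_j = {s_{i,j}^0} for j < i. The second follows from Lemma 4(a). The elements of Z_i are isolated in X[S_i(b)], because they lie in different graphs Y_l with l > i.

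Suppose both conditions hold and b ≠ (a₁,…,a_{i−1}). At the first index j where the two vectors differ, the first condition gives a_j = 0 and b_j = 1. The second then gives a satisfying assignment beginning with (a₁,…,a_{j−1},1), contradicting a_j = 0.

Thus S_i is the only candidate. It lies in R_i, and by (1) it is feasible iff a_i = 1. ∎

### 5.3 The stages run in order

**Lemma 6.** When 𝒮 is peeled, 𝓕_{k_i} = {S_i} if a_i = 1, and 𝓕_{k_i} = ∅ otherwise. Every family 𝓕_k consists of pairwise disjoint sets.

*Proof.* We show by induction that the main elements remaining just before step k_i are exactly those of R_i. This holds for i = 1, because no feasible set is heavier than k₁.

Assume it holds for i. Since k_i is even, (F1) and Lemma 5 give the stated value of 𝓕_{k_i}. Outside O_i, step k_i therefore removes exactly Z_i if a_i = 1, and nothing otherwise.

The feasible sets of weight k_i − 1 that contain a main element are the pairs {u,p_u} with u ∈ O_i. Each such p_u is still present at step k_i − 1, since it lies in no heavier feasible set. So this step removes every remaining element of O_i and no other main element. The remaining main elements are now those of R_{i+1}, where R_{n+1} = ∅. This completes the induction.

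For even k, the family 𝓕_k thus has at most one member. For odd k, its members have the form {p_u} or {u,p_u}. Two different such sets of equal weight belong to different elements u, so they are disjoint. ∎

### 5.4 Testing the last bit

Let q be the only element of Dₙ. Obtain a system 𝒮′ from 𝒮 by replacing p_q with two elements p′ and p″. Each has weight 2, is isolated in X, and is compatible only with q.

This changes only feasible sets of weight less than kₙ, so the peeling is unchanged through step kₙ. In particular, q has been removed by the end of that step iff aₙ = 1.

Step kₙ − 1 again removes pairwise disjoint sets, and it leaves no main element except possibly q. After that, every remaining feasible set is a singleton {p_u} or a subset of {q,p′} or {q,p″}.

* If aₙ = 1, only singletons are removed from then on. By Lemma 3(a), the lift of 𝒮′ has a strictly core stable partition.
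* If aₙ = 0, then 𝓕₄ = {{q,p′},{q,p″}}, so 3w(U₄) = 18. This is not divisible by 4. By Lemma 3(b), the lift has no strictly core stable partition.

By (K), Strict Core is Δ₂ᵖ-hard. ∎

## 6. Proof of Theorem 2

Membership in Θ₂ᵖ is due to Woeginger [12]. It also follows from (BH): compute all values ω(v) in one round of queries, then ask whether some partition into cliques attains them.

For hardness, private cliques are unsuitable, because in a wonderfully stable partition their members never release the owner. Instead we let copies of the same agent serve as one another's threshold gadget.

**Lemma 7.** Given CNF formulas ψ₁ and ψ₂, one can construct in polynomial time a graph Γ(ψ₁,ψ₂) that has a wonderfully stable partition iff ψ₁ is unsatisfiable or ψ₂ is satisfiable. The graph always has a strictly core stable partition.

*Proof.* By repeating clauses, assume that both formulas have t ≥ 2 clauses. Karp's reduction [5] gives graphs H₁ and H₂ such that H_i has clique number at most t, with equality iff ψ_i is satisfiable. Let H be their disjoint union together with a vertex o adjacent to all other vertices. Assign thresholds

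$$r(o)=t,\qquad r(v)=t+1\ \ (v\in H_2),\qquad r(v)=t+2\ \ (v\in H_1).$$

Take N = t(t+1)(t+2) disjoint copies of H. For each vertex v of H, split its N copies into groups of size r(v), and make each group a clique, called a *home*. The resulting graph is Γ.

Every clique of Γ lies in one home or in one copy of H. Indeed, an edge between different copies of H lies in a home, and all common neighbours of its ends lie in that home.

Cliques of H have size at most t+1. Hence every copy of a vertex v ≠ o has ω = r(v). A copy of o has ω = t+1 if at least one formula is satisfiable, and ω = t otherwise. There are three cases.

*Neither formula is satisfiable.* The homes form a wonderfully stable partition.

*The formula ψ₂ is satisfiable.* Let C be a t-clique of H₂. Take the N copies of C ∪ {o}, together with the homes of all other vertices of H. This partition is wonderfully stable.

*Only ψ₁ is satisfiable.* A copy of o needs a coalition of size t+1. Every clique of that size containing it includes a copy of a vertex of H₁, which needs a coalition of size t+2. So there is no wonderfully stable partition.

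In the last case the partition into homes is still strictly core stable. No subset of a home weakly blocks it. Any other clique lies in a copy of H. If it meets H₁, it has size at most t+1. Otherwise it meets H₂ and has size at most t. Either way it is smaller than the home of one of its members. ∎

Given a monotone list φ₁,…,φ₂ₘ, take the disjoint union of the graphs Γ(φ_{2i−1},φ_{2i}) for i = 1,…,m. It has a strictly core stable partition. It has a wonderfully stable partition iff there is no i with φ_{2i−1} satisfiable and φ_{2i} unsatisfiable. This holds iff the number of satisfiable formulas is even. Now apply (W). ∎

## 7. Proof of Theorem 3

A core stable partition is obtained by repeatedly removing a maximum clique [3], which takes polynomial time with an NP oracle. The upper bound for the strict core is Corollary 2. By (K), it remains to recover a from any solution of a suitable instance.

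**Strict core.** By Lemmas 6 and 3, the lift of 𝒮 has a strictly core stable partition, and its layer L_{k_i} is nonempty iff a_i = 1. By Lemma 1, every strictly core stable partition has a coalition of size k_i iff a_i = 1.

**Core.** From the lift of 𝒮, delete the blocks [z,1] and [z,2] for every z ∈ Z₁ ∪ … ∪ Zₙ. Let Π be any core stable partition of the resulting graph.

First, *Π splits no block.* Suppose that v and v′ lie in one block but in different coalitions, with σ(v) ≥ σ(v′). Adding v′ to the coalition of v gives a blocking clique, a contradiction. By (L1), the size of each coalition therefore equals the weight of its projection.

Second, *every vertex over an element u ∈ O_j has σ ≥ k_j − 1.* Suppose some block [u,c] has σ < k_j − 1. Then its coalition contains no block over p_u. There are at most two other blocks over u, and the three blocks over p_u lie in different coalitions. So some block over p_u forms a coalition by itself. Its union with [u,c] is a blocking clique of size k_j − 1, a contradiction.

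We now prove the following by induction on i.

> Π has a coalition of size k_i iff a_i = 1, and every such coalition has projection S_i.

Assume this for all j < i. We claim that a vertex over a main element has σ ≤ k_i iff it lies over R_i.

* A vertex over O_j with j < i has σ ≥ k_j − 1 > k_i.
* If j < i and a_j = 1, some coalition of size k_j has projection S_j ⊇ Z_j. Only one block lies over each element of Z_j, so all vertices over Z_j have σ = k_j > k_i.
* Conversely, suppose that a vertex over O_l, with l ≥ i, has σ > k_i. The projection of its coalition contains no private element, since otherwise its weight would be k_l − 1 < k_i. So the coalition has even size at most k₁, that is, size k_j for some j < i. By induction, a_j = 1 and the vertex lies over S_j ∖ O_j = Z_j. It therefore does not lie over R_i.

This proves the claim. By the claim and (F1), a coalition of size k_i projects to a feasible subset of R_i of weight k_i. By Lemma 5, a_i = 1 and the projection is S_i.

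Now suppose a_i = 1. By Lemma 4(b), and because the elements of Z_i are isolated in X[S_i], the graph X[S_i] has a proper 3-colouring in which all selectors with superscript 0 have colour 0. The corresponding k_i-clique uses no deleted block. It lies over R_i, so σ ≤ k_i on it. Since it does not block Π, one of its vertices has σ = k_i. This completes the induction.

Hence a can be read off from the coalition sizes of Π. ∎

## 8. Proof of Theorem 4

**Membership.** Each round of Section 3 can be computed by one batch of nonadaptive queries "does v lie in a k-clique of the remaining graph?", one for each pair (v,k).

A vertex that survives a round has a non-neighbour in every maximum clique of that round. So if each agent has at most d enemies, there are at most d+1 rounds. One final query tests the condition of Lemma 1, and (BH) applies.

For the variant with at most c coalitions, reject if vertices remain after c rounds or if ∑_k |L_k|/k > c. Otherwise make the same final query. This is correct by Lemma 1, and (BH) applies again.

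**Construction.** Let φ₁,…,φ₂ₘ be a monotone list. By appending pairs of unsatisfiable formulas, assume m ≥ 4.

For each j, apply Lemma 4 to y ∨ φ_j, where y is a new variable. Keep only the selector that forces y = 0, and call it s_j. This gives a graph on W_j ∪ {s_j} that is 3-colourable iff φ_j is satisfiable. Its subgraph on W_j is always 3-colourable.

Let X be the disjoint union of these graphs and of isolated elements e_i and h_i for i = 1,…,m. The elements of each W_j and the h_i have weight 2. The s_j and the e_i have weight 1. All pairs are compatible, except that e_i is incompatible with h_i, s_{2i−1} and s_{2i}. The game is the lift of this system.

**Number of enemies.** A vertex over u has exactly

$$2w(u)+\sum_{uu'\in E(X)}w(u')+3\sum_{u'\text{ incompatible with }u}w(u')$$

non-neighbours. This is at most 4+10 = 14 for u ∈ W_j. It equals 2+6+3 = 11 for u = s_j, 2+12 = 14 for u = e_i, and 4+3 = 7 for u = h_i.

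**First round.** The unique heaviest feasible subset of {e_i,h_i} is {h_i}. The unique heaviest feasible subset of W_j ∪ {s_j} is the whole set if φ_j is satisfiable. Otherwise it is W_j, because s_j is the unique lightest element.

These parts partition U, and the union of the listed subsets is feasible. Since subsets of feasible sets are feasible, this union is the unique heaviest feasible set. The first round removes it.

**Later rounds.** The remaining elements are all the e_i and those s_j with φ_j unsatisfiable. They span no edge of X. They fall into m groups, with no incompatibility between different groups:

| Satisfiable among φ_{2i−1}, φ_{2i} | Group i | Its heaviest feasible subsets |
|---|---|---|
| both | {e_i} | {e_i} |
| neither | {e_i, s_{2i−1}, s_{2i}} | {s_{2i−1}, s_{2i}} |
| only φ_{2i−1} | {e_i, s_{2i}} | {e_i} and {s_{2i}} |

If the number of satisfiable formulas is even, the last row does not occur. The second round then removes a single feasible set. Any elements left are e_i's, and a third round removes them as a single feasible set. By Lemma 3(a), there is a strictly core stable partition with at most nine coalitions.

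If the number is odd, the last row occurs exactly once. The second round then has two heaviest feasible sets, of some weight k ≥ m ≥ 4, and their union has weight k+1. Since k does not divide 3(k+1), Lemma 3(b) shows that there is no strictly core stable partition.

By (W), both problems are Θ₂ᵖ-hard. ∎
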